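\documentclass{llncs}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{xspace}

\newtheorem{claimx}{Claim}
\renewenvironment{proof}{\par\noindent{\em Proof:} }{\hspace*{\fill}$\Box$\par\vspace{2mm}}
\newcommand{\NP}{$\mathcal{NP}$}
\newcommand{\NPC}{\mbox{\NP-complete}\xspace}
\newcommand{\betp}{{\sc Betweenness}\xspace}
\newcommand{\lay}[1]{{\sc $(#1)$-Layout}\xspace}
\newcommand{\dlay}[1]{{\sc Upward $(#1)$-Layout}\xspace}

\title{On the Complexity of Stack-Queue Layouts of Graphs and DAGs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We determine, for all fixed $s$ and $q$, the complexity of recognizing the graphs and the directed acyclic graphs (DAGs) that have a linear layout with $s$ stacks and $q$ queues. Both problems are \NPC whenever $s+q\geq 2$, which settles the open cases of $1$-stack $1$-queue graphs and of $2$-queue and $3$-queue DAGs.
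\end{abstract}

\section{Introduction and Overview}\label{se:introduction}

Listing the vertices of a proper level planar drawing one level after the other turns its edges into a queue. A queue can therefore copy an ordering from each level to the next, while a second page inspects the copies. This does not yet give a hardness proof, because the input of a linear layout problem specifies neither levels nor pages. We show that the graph itself can enforce both.

Let $\prec$ be a total order of the vertices of a graph. An edge \emph{passes over} the vertices that lie strictly between its endpoints. Edges $ab$ and $cd$ \emph{cross} if $a\prec c\prec b\prec d$, and $ab$ \emph{encloses} $cd$ if $a\prec c\prec d\prec b$. A \emph{stack} is a set of edges no two of which cross. A \emph{queue} is a set of edges none of which encloses another. An \emph{$(s,q)$-layout} consists of an order $\prec$ and a partition of the edges into $s$ stacks and $q$ queues, called \emph{pages}, which may be empty.

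For fixed $s$ and $q$, \lay{s,q} asks whether a given graph has an $(s,q)$-layout. The graphs with a $(1,0)$-layout are the outerplanar graphs, and those with a $(2,0)$-layout are the subgraphs of Hamiltonian planar graphs~\cite{bk}. Hence \lay{1,0} is polynomial, and \lay{2,0} is \NPC by a theorem of Wigderson~\cite{wig}. Heath and Rosenberg~\cite{hr} proved that \lay{0,1} is \NPC, and this was recently extended to outerplanar inputs~\cite{outer}. They also conjectured that every planar graph has a $(1,1)$-layout, which Pupyrev~\cite{pup} disproved. De Col, Klute, and N\"ollenburg~\cite{dkn} showed that \lay{2,1} is \NPC. The smallest mixed case, \lay{1,1}, has remained open; it is posed as a question by Angelini, Bekos, Kindermann, and Mchedlidze~\cite{abkm}.

\dlay{s,q} asks whether a given DAG has an $(s,q)$-layout in which $\prec$ is a topological order. Heath and Pemmaraju~\cite{hp} gave linear-time algorithms for one stack and for one queue, and proved \NP-completeness for six stacks and for four queues. The gap for stacks was closed by Binucci {\em et al.}~\cite{bin} for $s\geq 3$ and by Bekos {\em et al.}~\cite{two} for $s=2$. To our knowledge, the gap for two and three queues has been open since 1999.

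We prove that \lay{s,q} and \dlay{s,q} are \NPC for all fixed $s,q$ with $s+q\geq2$; see Table~\ref{ta:schema}. This has the following consequences. (1) It answers the question of~\cite{abkm} for general graphs. (2) It closes the gap for queues left in~\cite{hp}. (3) It completes both classifications: unless $\mathcal P=\mathcal{NP}$, the only nontrivial tractable cases are one stack for graphs, and one stack or one queue for DAGs.

\begin{table}[tb]
\centering
\setlength{\tabcolsep}{5pt}
\begin{tabular}{l|ccc|ccc}
 & \multicolumn{3}{c|}{graphs} & \multicolumn{3}{c}{DAGs}\\
 & $q=0$ & $q=1$ & $q\geq2$ & $q=0$ & $q=1$ & $q\geq 2$\\ \hline
$s=0$ & trivial & NPC~\cite{hr} & Thm.~\ref{th:queues} & trivial & P~\cite{hp} & Thm.~\ref{th:dag-queues} ($q=4$:~\cite{hp})\\
$s=1$ & P~\cite{bk} & Thm.~\ref{th:one-stack} & Thm.~\ref{th:one-stack} & P~\cite{hp} & Thm.~\ref{th:dag-mixed} & Thm.~\ref{th:dag-mixed}\\
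$s=2$ & NPC~\cite{wig} & NPC~\cite{dkn} & Thm.~\ref{th:stacks} & NPC~\cite{two} & Thm.~\ref{th:dag-mixed} & Thm.~\ref{th:dag-mixed}\\
$s\geq3$ & Thm.~\ref{th:stacks} & Thm.~\ref{th:stacks} & Thm.~\ref{th:stacks} & NPC~\cite{bin} & Thm.~\ref{th:dag-mixed} & Thm.~\ref{th:dag-mixed}
\end{tabular}
\vspace{2mm}
\caption{Complexity of recognition with $s$ stacks and $q$ queues. Each theorem proves \NP-completeness (NPC).}\label{ta:schema}
\end{table}

Our main reductions adapt an idea that Angelini, Da Lozzo, Di Battista, Frati, and Roselli~\cite{addfr} used for {\sc $T$-Level Planarity}. They represent the elements of a \betp instance by paths with two common ends. Since the paths cannot cross, they carry a single ordering through all levels, and each triple is checked on two levels of its own. In~\cite{addfr} the levels and the checks are part of the input, so our work lies in enforcing them. \betp has also been used for stack layouts of DAGs~\cite{bin} and for Wheeler graphs~\cite{gt}. The correspondence between level planar drawings and queues is from~\cite{hr}. Extracting copies of a gadget that are laid out alike by Ramsey's theorem is a standard tool for linear layouts; see, e.g.,~\cite{dehmw}.

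Section~\ref{se:betweenness} contains the reductions from \betp. Section~\ref{se:rest} treats the remaining undirected cases by shorter arguments of a different kind. We have not found those in the literature, although the cases with only stacks or only queues may be folklore. Section~\ref{se:open} lists open problems.

\section{NP-Hardness from Betweenness}\label{se:betweenness}

A layout can be verified in polynomial time, so all our problems are in \NP{} and we only prove hardness.

An instance of \betp consists of a set $A$ and $m\geq 1$ triples $\langle\alpha,\beta,\delta\rangle$ of distinct elements of $A$. It is positive if $A$ has a linear ordering in which, for every triple, $\beta$ lies between $\alpha$ and $\delta$. Deciding this is \NPC~\cite{opa}. An ordering passes the \emph{test} $(a;b,c)$ if $a$ does not lie between $b$ and $c$. As in~\cite{addfr}, we replace each triple $\langle\alpha,\beta,\delta\rangle$ by the tests $(\alpha;\beta,\delta)$ and $(\delta;\alpha,\beta)$. The instance is positive exactly when some ordering passes all the tests, which we number $1,\dots,2m$.

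To use up pages we add high-degree vertices, called \emph{hubs}. One stack can hold all the edges of a hub placed before the other vertices. One queue can hold all the edges of two hubs, one placed before and one after the other vertices. The next lemma shows how a hub obstructs its page.

\begin{lemma}\label{le:hub}
Let $zw$, $zw'$, and $xy$ be edges on the same page, where $w\prec x\prec w'$, vertex $z$ is not between $w$ and $w'$, and $y\neq z$. If the page is a stack, then $w\preceq y\preceq w'$. If the page is a queue, then $y$ and $z$ lie on opposite sides of $x$.
\end{lemma}

\begin{proof}
By symmetry, let $z\prec w$. If $y\prec z$ or $w'\prec y$, then $xy$ crosses $zw'$. If $z\prec y\prec w$, then $xy$ crosses $zw$. This proves the statement for stacks. If $y\prec z$, then $xy$ encloses $zw$. If $z\prec y\prec x$, then $zw'$ encloses $xy$. This proves the statement for queues.
\end{proof}

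\subsection{Normal Layouts}

Consider a graph in which every vertex is declared \emph{solid} or \emph{hollow}. A \emph{normal layout} consists of a vertex order and a partition of the edges into a queue and a set of \emph{flat} edges, such that no flat edge passes over a solid vertex. It is \emph{clean} if no two flat edges cross. Later the solid vertices will be the neighbors of the hubs.

\begin{lemma}\label{le:seven}
In a normal layout, let $u\prec v$ be vertices with at least seven solid common neighbors. Then some solid common neighbor $y$ satisfies $u\prec y\prec v$ and has both $uy$ and $yv$ in the queue. Moreover, every common neighbor of $u$ and $v$ lies between them.
\end{lemma}

\begin{proof}
Suppose that $v\prec x\prec x'\prec x''$ for three solid common neighbors. Edges $ux''$ and $vx'$ pass over $x$, so both are in the queue, and the first encloses the second. Hence at most two solid common neighbors follow $v$ and, symmetrically, at most two precede $u$. Thus three of them lie between $u$ and $v$, and we take the middle one as $y$.

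If a common neighbor $x$ follows $v$, then $ux$ passes over $y$. It is therefore in the queue, where it encloses $yv$, a contradiction. The case $x\prec u$ is symmetric.
\end{proof}

\begin{lemma}\label{le:core}
From an instance of \betp one can construct in polynomial time a connected graph $F$ with solid and hollow vertices, an acyclic orientation of $F$, and vertices $x_0,x_L$, such that:
\begin{enumerate}
\item[(i)] the head of every edge lies on a directed path from $x_0$ to $x_L$;
\item[(ii)] if the instance is positive, then $F$ has a clean normal layout whose order is topological, starts with $x_0$, and ends with $x_L$;
\item[(iii)] if $F$ has a normal layout, with any vertex order, then the instance is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell=2m+1$ and $L=2\ell+2$.

The \emph{ruler} consists of a path $x_0,\dots,x_L$ and, for $i=1,\dots,L-1$, a set $Y_i$ of seven vertices adjacent to $x_{i-1}$ and $x_{i+1}$. All its vertices are solid.

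A \emph{bundle} from $r$ to $r'$ contains a path $r,a_1,\dots,a_{2m},r'$ of length $\ell$ for each $a\in A$. For each $k$, if the $k$-th test is $(a;b,c)$, then $a_k$ is solid and the bundle has a further vertex $f_k$ adjacent to $b_k$ and $c_k$. All other vertices of the bundle are hollow.

Graph $F$ consists of the ruler, a bundle from $r_0$ to $r_1$, a second bundle from $r_1$ to $r_2$, and the edges $x_0r_0$ and $r_2x_L$. Assign $x_i$ and $Y_i$ to level $i$, and assign $r_0,r_1,r_2$ to levels $1,\ell+1,2\ell+1$. In a bundle that starts at level $j$, assign $f_k$ and all vertices $a_k$ to level $j+k$. Orient the edges at each $f_k$ away from $f_k$. Every other edge joins consecutive levels, and we orient it toward the higher one. This orientation is acyclic and satisfies~(i).

Suppose that an ordering $\mathcal O$ of $A$ passes all the tests. List the vertices level by level. Within level $i$, put the ruler first, with $Y_i$ before $x_i$ if $i$ is odd and after $x_i$ if $i$ is even. Then list the vertices of the bundle according to $\mathcal O$, with $f_k$ immediately before the first of its two neighbors. This order is topological.

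Make the edges at the vertices $f_k$ flat. They pass over no solid vertex, because $\mathcal O$ passes the tests. They do not cross, because the flat edges of a level share an endpoint. Among the other edges, one could enclose another only if both join the same two levels $i$ and $i+1$. For $i=0$ and $i=L-1$, all such edges share an endpoint. For the other values of $i$, the ruler precedes the bundle on both levels, the paths of the bundle have the same order on both levels, and $Y_i$ and $Y_{i+1}$ lie on opposite sides of the path $x_0,\dots,x_L$. So no edge encloses another, and (ii) holds.

Suppose now that $F$ has a normal layout. By Lemma~\ref{le:seven}, each $x_i$ lies between $x_{i-1}$ and $x_{i+1}$. After reversing the order if necessary, $x_0\prec\dots\prec x_L$. The same lemma gives a path $P=(p_0,\dots,p_L)$ in the ruler such that $p_0\prec\dots\prec p_L$, all edges of $P$ are in the queue, and $p_i=x_i$ for even $i$.

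For a vertex $v$ of a bundle, let $h(v)$ be the number of vertices of $P$ that precede $v$. An edge that passes over a vertex of $P$ is in the queue. No edge passes over two vertices of $P$, since it would enclose an edge of $P$. Hence $h$ changes by at most one along each edge of a bundle, $h(r_0)\leq2$, and $h(r_2)\geq L-1$. It follows that $h(r_2)-h(r_0)\geq 2\ell-1$. Since $h$ grows by at most $\ell$ along each bundle, one of the two bundles, say from $r$ to $r'$, satisfies $h(r')=h(r)+\ell$.

In this bundle $h(a_k)=h(r)+k$ for all $a$ and $k$, so all edges of its paths are in the queue. Therefore $a_k\prec b_k$ implies $a_{k+1}\prec b_{k+1}$, and all its levels induce the same ordering $\mathcal O$ of $A$.

Assume that $\mathcal O$ fails the $k$-th test $(a;b,c)$, say $b_k\prec a_k\prec c_k$. Let $j=h(a_k)$. As $h(r)<j<h(r')$, we have $1\leq j\leq L$. There are three cases.
\begin{itemize}
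\item If $h(f_k)=j$, then an edge at $f_k$ passes over the solid vertex $a_k$. This edge is in the queue and is enclosed by $p_{j-1}p_j$.
\item If $h(f_k)=j-1$, then both edges at $f_k$ are in the queue. Let $u$ be the predecessor of $a_k$ on its path. If $f_k\prec u$, then $f_kc_k$ encloses $ua_k$. Otherwise $ua_k$ encloses $f_kb_k$.
\item The case $h(f_k)=j+1$ is symmetric to the previous one.
\end{itemize}
Each case is a contradiction, which proves (iii).
\end{proof}

\subsection{Graphs with One Stack}

We now force some copy of $F$ to have a normal layout. The difficulty is that a hub may use different pages for different neighbors. We attach to each copy of $F$ a gadget of constant size, and show that two of these gadgets trap a third copy in a region where the hubs behave as intended.

\begin{theorem}\label{th:one-stack}
For every fixed $q\geq1$, \lay{1,q} is \NPC. In particular, recognizing the graphs with a $1$-stack $1$-queue layout is \NPC.
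\end{theorem}

\begin{proof}
The \emph{wall} $W$ has vertices $w_0,\dots,w_8$ and a set $Y$ of seven further vertices, all solid. Its edges are $w_0w_1$, the edges from $Y$ to $w_0$ and to $w_1$, and the edges $w_iw_j$ with $1\leq i<j\leq8$ and $j-i\leq3$. Let $F^+$ consist of $W$, the graph $F$ of Lemma~\ref{le:core}, and the edge $w_8x_0$. Graph $G$ consists of $N$ disjoint copies of $F^+$ and of $2q-1$ hubs, each adjacent to all solid vertices. The constant $N$ depends only on $q$ and is specified below.

Suppose that the instance of \betp is positive. Put $w_0,Y,w_1,\dots,w_8$, in this order, before the layout of Lemma~\ref{le:core}(ii). Make $w_1w_2,\dots,w_7w_8$ and $w_8x_0$ flat, and add the other edges of $W$ to the queue. The result is a clean normal layout of $F^+$. Concatenate $N$ copies of it, and use one queue for all their queue edges. Each of the other $q-1$ queues holds the edges of two hubs. The remaining hub is placed before the copies, and its edges share the stack with the flat edges. They cross no flat edge, as flat edges pass over no solid vertex. This is a $(1,q)$-layout of $G$.

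Suppose that $G$ has a $(1,q)$-layout. By Ramsey's theorem, if $N$ is a large enough function of $q$, there are three copies $W^1,W^2,W^3$ of the wall with the following properties, where $v^i$ denotes the copy of $v\in W$ in $W^i$.
\begin{itemize}
\item Corresponding edges, including those to the hubs, are on the same page, and corresponding vertices are on the same side of every hub.
\item For all $u,v\in W$, whether $u^i\prec v^j$ depends only on whether $i<j$, $i=j$, or $i>j$.
\end{itemize}
In particular, each sequence $v^1,v^2,v^3$ is monotone.

Write $u\sim v$ if exactly one of $u^1\prec v^2$ and $u^2\prec v^1$ holds. In this case either $u^i,v^i\prec u^j,v^j$ for all $i<j$, or the reverse holds for all $i<j$. The relation is reflexive and symmetric. It is also transitive: if $u\sim v\sim w$ and, say, $v^1\prec v^2$, then $u^1\prec v^2\prec w^3$ and $w^1\prec v^2\prec u^3$. We call its classes \emph{groups}.

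If $u\not\sim v$, then, say, $u^i\prec v^j$ for all $i\neq j$. By monotonicity $u^2\prec u^i\prec v^2$ for $i=1$ or $i=3$, so all copies of $u$ precede all copies of $v$. Consequently, the three copies $X^1,X^2,X^3$ of a group $X$ occupy an interval that contains no copy of another group, and $X^2$ lies between $X^1$ and $X^3$. This interval contains no hub either, because $v^2$ lies between $u^1$ and $u^3$ for all $u,v\in X$.

A \emph{link} of a group $X$ is a pair $(\tau,\pi)$, where the \emph{target} $\tau$ is a hub or another group, and $\pi$ is a page containing an edge between $X$ and $\tau$. The \emph{slot} of the link is $\pi$ itself if $\pi$ is the stack. If $\pi$ is a queue, the slot is $\pi$ together with the side of $X$ on which $\tau$ lies. There are $2q+1$ slots.

\begin{claimx}\label{cl:slots}
Distinct links of a group $X$ have distinct slots. If a queue contains an edge with both ends in $X$, then no link of $X$ uses this queue.
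\end{claimx}

\begin{proof}
Let $e$ and $g$ be edges on the same page from $X$ to different targets. Compare the pair of copies $e^1,g^2$ with the pair $e^2,g^1$. The ends in the targets have the same order in both pairs, while the ends in $X$ have opposite orders. So exactly one pair crosses. If the targets are on the same side of $X$, then in the other pair one edge encloses the other. This proves the first statement. For the second, an edge from $X^1$ or from $X^3$ to a given target passes over all of $X^2$.
\end{proof}

Every hub is a target of every group. By Claim~\ref{cl:slots}, a group thus has at most two links to other groups. If it has two, then all slots are used and each of its targets has exactly one link.

\begin{claimx}\label{cl:local}
Some queue contains an edge with both ends in the same group.
\end{claimx}

\begin{proof}
Assume that all edges inside groups are in the stack. For $i=1,\dots,5$, the clique $K_i=\{w_i,\dots,w_{i+3}\}$ contains two crossing edges, so it is not contained in a group. In particular, there are at least two groups.

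If the leftmost group has two links to other groups, then its $q$ left slots are used by $q$ distinct hubs that precede it. Likewise, if the rightmost group has two such links, then $q$ hubs follow it. There are only $2q-1$ hubs, so one of these two groups has just one link to another group. The links between groups therefore form a connected multigraph of maximum degree at most two with a vertex of degree one, that is, a path. In particular, all edges between two given groups are on the same page.

No $4$-cycle alternates between two groups, since such a cycle contains both a crossing pair and an enclosing pair of edges. Hence each $K_i$ has three vertices in one group and a \emph{lone} vertex in another.

For $i\leq4$, consider the triangle $T=K_i\cap K_{i+1}$, and assume that it lies in one group $X$. Then $w_i$ and $w_{i+4}$ lie outside $X$. They lie in different groups, as otherwise a $4$-cycle would alternate between two groups. So $X$ has two links to other groups, and some target uses the stack for all its edges to $X$. Every target of $X$ is adjacent to all of $T$. Thus the middle vertex of $T$ has a stack edge leaving $X$, which crosses the edge between the other two vertices of $T$, a contradiction.

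It follows that $T$ contains the lone vertices of both $K_i$ and $K_{i+1}$, and hence that they coincide. So $K_1,\dots,K_5$ have the same lone vertex. This is impossible, since $K_1$ and $K_5$ are disjoint.
\end{proof}

Let $Q$ and $X$ be a queue and a group as in Claim~\ref{cl:local}. By Claim~\ref{cl:slots}, the $2q-1$ hubs use the $2q-1$ slots outside $Q$, one each, and $X$ has no other link. As $W$ is connected, $X=W$. We may assume that $W^1\prec W^2\prec W^3$. One hub $z$ is joined to all three walls in the stack. Each queue other than $Q$ joins all three walls to one hub on their left and to one hub on their right.

By Claim~\ref{cl:slots}, every edge of $W^1$ is in $Q$ or in the stack. No stack edge of $W^1$ passes over a vertex of $W^1$, since it would cross an edge at $z$. So $W^1$ has a normal layout with queue $Q$. By Lemma~\ref{le:seven}, some $y\in Y^1$ lies between $w_0^1$ and $w_1^1$ and is joined to both in $Q$. The edge $w_0^1w_1^1$ passes over $y$, so it is in $Q$ as well. Write this triangle as $a\prec y\prec b$.

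No edge $cd\in Q$ disjoint from $W^1$ satisfies $c\prec y\prec d$. Indeed, it would enclose $ay$ if $c\prec a$, it would enclose $yb$ if $b\prec d$, and otherwise $ab$ would enclose it. Define $y'\in W^3$ in the same way. Let $U$ be the set of vertices strictly between $y$ and $y'$. It contains $W^2$ and no hub.

Let $H$ be the copy of $F^+$ that contains $W^2$, and let $xx'$ be an edge of $G$ with $x\in H\cap U$. Then:
\begin{itemize}
\item if $xx'\in Q$, then $x'\in U$, by the previous paragraph;
\item if $xx'$ is in another queue, then $x'$ is one of the two hubs of that queue, by Lemma~\ref{le:hub} applied to $y$ and $y'$;
\item if $xx'$ is in the stack, then $x'=z$ or $x'\in U$, again by Lemma~\ref{le:hub}.
\end{itemize}
Since $H$ is connected, it lies in $U$, and all its edges are in $Q$ or in the stack. Moreover, every solid vertex of $H$ is joined to $z$ in the stack, so no stack edge of $H$ passes over such a vertex. Hence $F$ has a normal layout, and the instance is positive by Lemma~\ref{le:core}(iii).
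\end{proof}

\subsection{Directed Acyclic Graphs}

In a DAG the directions keep the copies of $F$ apart, so no walls are needed and any number of stacks can be handled.

\begin{theorem}\label{th:dag-mixed}
For all fixed $s,q\geq1$, \dlay{s,q} is \NPC.
\end{theorem}

\begin{proof}
Let $K$ be a directed path $k_1,\dots,k_{2s+2}$ of hollow vertices, together with the $s+1$ \emph{chords} $k_ik_{i+s+1}$. Let $N=(s+q)^{s+q-1}$. Take solid vertices $w^1,\dots,w^{N+1}$ and, for $i=1,\dots,N$, copies $K^i$ of $K$ and $F^i$ of the oriented graph of Lemma~\ref{le:core}. Connect them in series by edges from $w^i$ to $k_1^i$, from $k^i_{2s+2}$ to $x_0^i$, and from $x_L^i$ to $w^{i+1}$. Finally, add $s+q-1$ hubs, each with an edge to every solid vertex.

Suppose that the instance of \betp is positive. Place the hubs first, followed by $w^1,K^1,F^1,w^2,\dots,w^{N+1}$, where each $F^i$ is laid out as in Lemma~\ref{le:core}(ii). One queue holds the chords and the queue edges of the graphs $F^i$. Each of the other pages holds the edges of one hub. The remaining edges are flat or join consecutive vertices, and they all fit into any one of the stacks.

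Suppose that the DAG has an $(s,q)$-layout. By the choice of $N$, there are vertices $w=w^i$ and $w'=w^j$, with $i<j$, such that every hub is joined to $w$ and to $w'$ on the same page. We say that the hub \emph{owns} this page. Two hubs $z\prec z'$ own different pages, since $zw$ crosses $z'w'$ and $zw'$ encloses $z'w$. So exactly one page $Q$ has no owner.

By Lemma~\ref{le:core}(i), the head of every edge of $K^i$ and of $F^i$ lies between $w$ and $w'$. By Lemma~\ref{le:hub}, no such edge is in an owned queue. The chords of $K^i$ pairwise cross, so one of them is in a queue. Hence $Q$ is a queue containing a chord of $K^i$, and every stack has an owner. By Lemma~\ref{le:hub}, the stack edges of $F^i$ have both ends between $w$ and $w'$.

Let $x$ be a solid vertex of $F^i$, and let $z$ be a hub. Vertex $x$ is the head of an edge of $F^i$ or is $x_0^i$, so it follows $K^i$ and precedes $w'$. The edge $zx$ is not in $Q$, since it encloses the chords of $K^i$. By Lemma~\ref{le:hub}, it is not on a page owned by another hub. So $x$ is joined to a hub in every stack, and no stack edge of $F^i$ passes over $x$. Thus $F$ has a normal layout, and the instance is positive by Lemma~\ref{le:core}(iii).
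\end{proof}

Without a stack there are no flat edges. We keep the bundle of paths, and perform the tests in a second queue.

\begin{theorem}\label{th:dag-queues}
For every fixed $q\geq2$, \dlay{0,q} is \NPC.
\end{theorem}

\begin{proof}
We first restate the tests in terms of enclosure. A \emph{constraint} on a set of objects is a set of pairwise disjoint ordered pairs of objects. An ordering \emph{satisfies} it if in each pair the first object precedes the second, and no pair encloses another.

Create objects $a^-$ and $a^+$ for each $a\in A$, and the constraint $\{(a^-,a^+) : a\in A\}$. Each test $(b;a,c)$ forbids two ordered triples, namely $(a,b,c)$ and $(c,b,a)$. For each forbidden triple $(a,b,c)$, create two new objects $\lambda,\rho$ and the constraints
\[
\{(\lambda,a^-)\},\qquad \{(c^+,\rho)\},\qquad \{(\lambda,\rho),\,(b^-,b^+)\}.
\]

\begin{claimx}\label{cl:constraints}
The instance of \betp is positive if and only if some ordering of the objects satisfies all the constraints.
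\end{claimx}

\begin{proof}
Take an ordering of $A$ that passes all the tests, and replace each $a$ by $a^-,a^+$. For each forbidden triple $(a,b,c)$, either $b$ precedes $a$ or $c$ precedes $b$. In the first case, insert $\lambda$ just before $a^-$ and $\rho$ at the end. Otherwise, insert $\lambda$ at the beginning and $\rho$ just after $c^+$. All constraints are satisfied.

Conversely, by the first constraint, the objects $a^-$ and the objects $a^+$ induce the same ordering of $A$. If a forbidden triple $(a,b,c)$ occurred in it, we would have $\lambda\prec a^-\prec b^-\prec b^+\prec c^+\prec\rho$, which violates a constraint.
\end{proof}

Number the constraints $1,\dots,t$. The DAG $D$ contains the directed path
\[
r,\ u_1,g_1,g'_1,v_1,\ \dots,\ u_t,g_t,g'_t,v_t,\ r'
\]
and the edges $u_iv_i$ for $i=1,\dots,t$. For each object $o$ it contains a directed path $r,o_1,\dots,o_t,r'$. For each pair $(o,o')$ of the $i$-th constraint it contains the \emph{constraint edge} $o_io'_i$.

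Suppose that an ordering satisfies all the constraints. Start from the order of the displayed path, and insert the vertices $o_i$ between $g'_i$ and $v_i$ according to this ordering. The first queue holds the paths of the objects and the edges $u_iv_i$ and $g'_iv_i$. The edges of these paths do not enclose each other, since the order of the objects is the same for all $i$. None of them passes over both $g'_i$ and $v_i$, and none has both ends between $u_i$ and $v_i$. So this is indeed a queue. The second queue holds the constraint edges and the remaining edges of the displayed path. The latter join consecutive vertices and are enclosed by no constraint edge. This is a $(0,2)$-layout of $D$.

Suppose that $D$ has a $(0,2)$-layout. It has no three edges $e_1,e_2,e_3$ such that $e_1$ encloses $e_2$ and $e_2$ encloses $e_3$. As $u_iv_i$ encloses $g_ig'_i$, no edge passes over both $u_i$ and $v_i$. So the path of each object $o$ has a vertex between $u_i$ and $v_i$ for every $i$. This path is increasing and has exactly $t$ inner vertices, hence $u_i\prec o_i\prec v_i$.

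For fixed $i<t$, all the edges $o_io_{i+1}$ enclose $v_iu_{i+1}$, so they do not enclose each other. The objects therefore have the same order for all $i$. The edges of the $i$-th constraint are enclosed by $u_iv_i$, so they do not enclose each other either. Thus this order satisfies all the constraints, and Claim~\ref{cl:constraints} settles the case $q=2$.

For $q>2$, extend the displayed path by $q-2$ new vertices at each end. For $j=1,\dots,q-2$, add an edge from its $j$-th vertex to its $j$-th last vertex. In every topological order these $q-2$ edges are nested and enclose all edges of $D$. They thus occupy $q-2$ queues that $D$ cannot use. Conversely, in the layout above they can be given a queue each, and the new path edges fit into the second queue.
\end{proof}

\section{NP-Hardness of the Remaining Cases}\label{se:rest}

It remains to consider undirected graphs with $s\neq1$. Here hubs allow us to lift the known results for one queue and for two stacks.

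\subsection{Graphs with No Stack}

\begin{theorem}\label{th:queues}
For every fixed $q\geq2$, \lay{0,q} is \NPC.
\end{theorem}

\begin{proof}
We reduce from \lay{0,1}, which is \NPC~\cite{hr}. Let $H$ be an instance, without isolated vertices, and let $M=(2q-1)q^{2q-2}$. Graph $G$ consists of $2M+1$ disjoint copies of $H$ and of $2q-2$ hubs adjacent to all their vertices.

Suppose that $H$ has a $(0,1)$-layout. Concatenate its copies in one queue, and use each of the other queues for two hubs.

Suppose that $G$ has a $(0,q)$-layout. The \emph{type} of a non-hub vertex records how many hubs precede it and which page contains its edge to each hub. There are at most $M$ types. So some copy $H'$ of $H$ contains neither the first nor the last vertex of any type.

At a vertex $x$ of $H'$, each queue has a left and a right slot, used by the edges that leave $x$ in that direction. By Lemma~\ref{le:hub}, applied to two vertices of the same type on either side of $x$, a slot used by an edge to a hub is used by no other edge.

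Let $xy$ be an edge of $H'$ with $x\prec y$. It uses a right slot at $x$ and a left slot at $y$. So at most $q-1$ hubs follow $x$, and at most $q-1$ hubs precede $y$. It follows that exactly $q-1$ hubs precede $H'$, and the other $q-1$ follow it. Hence, in every queue other than that of $xy$, vertex $x$ is joined to a hub that follows $H'$.

Consequently, if $xy$ enclosed an edge $e$ of $H'$, then some edge at $x$ in the queue of $e$ would enclose $e$. Thus all edges of $H'$ fit into a single queue.
\end{proof}

\subsection{Graphs with At Least Two Stacks}

A \emph{triangulation} is a maximal plane graph with at least four vertices. We use two published results. Deciding whether a triangulation is Hamiltonian is \NPC~\cite{wig}. Any two edges of a $4$-connected planar graph lie on a common Hamiltonian cycle~\cite{san}.

\begin{lemma}\label{le:cover}
For every fixed $c\geq 1$, it is \NP-hard to distinguish Hamiltonian triangulations from triangulations whose vertices cannot be covered by at most $c$ disjoint paths.
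\end{lemma}

\begin{proof}
Let $T$ be a triangulation. We first ensure that $T$ has a vertex of degree three. If $T$ has no separating triangle, then it is $K_4$ or $4$-connected, hence Hamiltonian, and we replace it by $K_4$. Otherwise, choose a separating triangle with minimal interior. Together with its interior it forms $K_4$ or a $4$-connected graph. By~\cite{san}, any two of its corners are joined by a path whose inner vertices are exactly the interior vertices.

Replace the interior by a single vertex $x$ adjacent to the three corners. A Hamiltonian cycle of the new graph lifts to $T$ through one of the paths just described. Conversely, a Hamiltonian cycle of $T$ traverses the interior in one or two paths between corners. Replace the first by a path through $x$, and the second, if any, by a side of the triangle. So the replacement preserves Hamiltonicity.

Now choose as the outer face of $T$ a triangle $uvw$ incident to a vertex of degree three. Every Hamiltonian cycle uses a side of this triangle. Take copies $T_1,\dots,T_{2c+1}$ of $T$, each drawn outside the others, and new vertices $p_1,\dots,p_{2c+1}$. Join $p_i$ to $u_i,w_i,v_{i-1},w_{i-1}$, with cyclic indices. Add edges to this plane graph until it is a triangulation $T'$. The inner vertices of the copies gain no new neighbors.

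Suppose that $T$ is Hamiltonian. Then each $T_i$ has a Hamiltonian path between two of $u_i,v_i,w_i$. One of its ends can be joined to $p_i$ and the other to $p_{i+1}$, so $T'$ is Hamiltonian.

Suppose that at most $c$ disjoint paths cover $T'$. In some $T_i$, no inner vertex is an end of one of these paths. The inner vertices of $T_i$ are then covered by subpaths with both ends in $\{u_i,v_i,w_i\}$. These subpaths contain no cycle, so there are at most two of them, with different pairs of ends. Adding the sides of the outer triangle for the remaining pairs gives a Hamiltonian cycle of $T_i$.
\end{proof}

\begin{theorem}\label{th:stacks}
For all fixed $s\geq2$ and $q\geq0$, \lay{s,q} is \NPC.
\end{theorem}

\begin{proof}
Let $h=2q+s-2$ and $c=h(h+4)+6$. Given a triangulation $T$ with $n$ vertices, let $G$ consist of $T$ and of $h$ hubs adjacent to all vertices of $T$.

Suppose that $T$ is Hamiltonian. Then it has a $(2,0)$-layout~\cite{bk}. The other $s-2$ stacks take one hub each, and the queues take two hubs each.

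Suppose that $G$ has an $(s,q)$-layout. Call an edge \emph{short} if it joins consecutive vertices. A stack remains outerplanar when all pairs of consecutive vertices are added to it, so it has at most $n+h$ edges that are not short. A queue has at most $2(n+h)$ edges~\cite{hr}. Since $G$ has $(h+3)n-6$ edges, the number of short edges is at least
\[
(h+3)n-6-(h+2)(n+h)=n-6-h(h+2).
\]
At most $2h$ of them are incident to hubs. So at least $n-c$ short edges belong to $T$, and $T$ is covered by at most $c$ disjoint paths. The theorem now follows from Lemma~\ref{le:cover}.
\end{proof}

\section{Open Problems}\label{se:open}

The classification leaves the following questions about restricted inputs.
\begin{enumerate}
\item The graphs in Theorem~\ref{th:one-stack} are not planar. Is \lay{1,1} \NPC for planar graphs? The case of $2$-trees, also raised in~\cite{abkm}, remains open.
\item All our reductions use vertices of large degree. Is \lay{1,1} \NPC for graphs of bounded degree?
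\item The DAGs in Theorem~\ref{th:dag-queues} contain transitive edges and are in general not planar. Does \dlay{0,2} remain \NPC for Hasse diagrams of posets, or for planar DAGs?
\end{enumerate}

\end{document}
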